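# Lorentz-violating electrodynamics to all orders: independent operators and the absence of birefringence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gauge-invariant quadratic photon operators of arbitrary mass dimension $d$ are studied modulo local field redefinitions, to all orders in the coefficients for Lorentz violation. When the $d=4$ coefficients are small, a theory is shown to be exactly free of birefringence at low momenta if and only if it is Maxwell theory for a momentum-dependent hermitian metric. This proves a corrected form of a conjecture of Kostelecký and Mewes. Duality is equivalent to nonbirefringence when CPT holds, but not otherwise. For generic $d=4$ coefficients and no $d=3$ term, we obtain a unique normal form. It has $2d^2-14$ coefficients at each even $d\ge6$ and only 16 at each odd $d\ge5$. Given its $d=4$ part, such a theory is determined by its dispersion relation and at most 16 signs. For arbitrary low-dimensional terms, a generic theory is determined by its dispersion relation and finitely many coefficients.

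## I. Introduction

Light from distant sources supplies some of the sharpest tests of Lorentz symmetry. The results are usually expressed in the Standard-Model Extension (SME), the effective field theory of Lorentz and CPT violation [1].

Kostelecký and Mewes [2] classified the gauge-invariant operators in the SME photon propagator at every mass dimension $d$. Their number grows as $d^3$, and a subset growing as $d^2$ affects vacuum propagation at first order. These vacuum coefficients remain the basis of current analyses [3]. Kostelecký and Li [4] extended the enumeration to interacting and nonabelian fields, leaving aside the redundancies due to field redefinitions.

Reference [2] also conjectured that nonbirefringent terms come only from an effective metric, argued that birefringence reflects broken duality, and posed the proof as an open problem. For constant constitutive tensors, the metric statement is a theorem of Favaro and Bergamin [5], building on Refs. [6]. Ni [7] found that a constant asymmetric metric also gives a nonbirefringent Fresnel equation. At higher dimension, Albayrak and Turan [8] studied a special CPT-odd family with conventional dispersion at all orders. For constant birefringent media, the generic Fresnel surface is known to be a Kummer surface with 16 nodes [9], and Dahl [10] has examined how far the surface determines the medium.

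The present work treats all dimensions together and all orders in the coefficients. We find every nonbirefringent theory with small $d=4$ coefficients. For generic birefringent backgrounds we find the exact number of independent coefficients and a complete set of invariants. To our knowledge, neither problem has been solved before.

Several tools are borrowed. Removing operators by field redefinitions is standard [11], as is the spinor reduction of derivatives of the Maxwell field [12]. The counting uses a complex due to Józefiak and to Goto and Tachibana [13], which Goryunov and Mond [14] connected with the equivalence of matrix families. We also use an iteration in the style of Tougeron [15] and Artin's approximation theorem [16].

The paper is organized as follows. Section II fixes the definitions. Section III treats metric backgrounds, birefringence, and duality. Section IV classifies theories with a generic birefringent background, and Sec. V considers arbitrary backgrounds. Section VI tabulates and discusses the results. The mathematical material is in the Appendix.

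## II. Basic theory

This section defines the theories, their equivalence, and their dispersion relations. Throughout, $p$ is the column vector with components $p_\mu$, and a star conjugates the coefficients of a power series.

### A. Operators and redefinitions

A theory is specified by the matrix in its equation of motion $M(p)A=0$:

$$
M=\sum_{d\ge3}M_d,\qquad Mp=0,\qquad M(-p)=M(p)^T=M(p)^*. \tag{1}
$$

The term $M_d$ has degree $d-2$. It is real, symmetric, and CPT even for even $d$. It is imaginary, antisymmetric, and CPT odd for odd $d$. The allowed terms form a real vector space $V_d$, with [2]

$$
\dim V_d=\begin{cases}(d+1)d(d-3),&d\text{ even},\\ \tfrac12(d+1)(d-1)(d-2),&d\text{ odd}.\end{cases} \tag{2}
$$

We call $M_4$, which includes the Maxwell term, the *background*. Series are formal unless called convergent. Polynomial theories are convergent.

A *redefinition* is a map $A\to UA$ with

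$$
U=1+O(p),\qquad Up=p,\qquad U(-p)=U(p)^*. \tag{3}
$$

In position space it adds to $A_\mu$ a real expression linear in $F_{\mu\nu}$ and its derivatives. The theories $M$ and $U^\dagger MU$ are called *equivalent*. When both converge, $U$ can be chosen convergent (Appendix A.3).

Suppose $M_3=0$, and take $U=1+Y$ with $Y$ homogeneous of degree

$$m=d-4\ge1 .$$

This leaves the dimensions below $d$ unchanged and shifts $M_d$ by an element of

$$
T_d=\{\,Y^\dagger M_4+M_4Y\,\}\subset V_d. \tag{4}
$$

Choose a complement $W_d$ to $T_d$ for each $d\ge5$. Successive redefinitions with $m=1,2,\dots$ bring any theory to the form

$$
M_4+\sum_{d\ge5}M_d,\qquad M_d\in W_d. \tag{5}
$$

The infinite product is well defined because only finitely many factors affect each degree.

### B. Dispersion relation

Since $p$ is a left and right null vector of $M$, the adjugate has the form

$$
\operatorname{adj}M=D(p)\,pp^T. \tag{6}
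$$

Deleting row and column $\mu$ from $M$ leaves a matrix with determinant $p_\mu^2D$. The equation $D=0$ is the covariant dispersion relation of Ref. [2]. We write $\delta D(\Delta)$ for the first variation of $D$ under $M\to M+\Delta$, and $D_4$ for the Fresnel quartic of $M_4$.

A redefinition multiplies $D$ by $\det U^\dagger\det U$. We therefore say that two theories have *the same dispersion relation* if $D'=uD$ for a series $u$ with $u(0)\ne0$.

Two polarizations share a momentum precisely when $\operatorname{rank}M\le1$ there [2]. We call a convergent theory *nonbirefringent* if, for every sufficiently small real $\mathbf p\ne0$, this happens at a real frequency in the window

$$
\tfrac12\le\omega/|\mathbf p|\le2. \tag{7}
$$

The window serves only to select the photon branch.

## III. Metric backgrounds

For a hermitian matrix $h^{\mu\nu}(p)$ with $h(-p)=h(p)^*$, define

$$
M[h]=(p^Thp)\,h-hp\,p^Th. \tag{8}
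$$

This corresponds to the momentum-space Lagrange density $-\frac14F^*_{\mu\nu}h^{\mu\rho}h^{\nu\sigma}F_{\rho\sigma}$. Maxwell theory is $M[\eta]$. Since $Up=p$,

$$
U^\dagger M[h]\,U=M[U^\dagger hU]. \tag{9}
$$

In this section $M_4$ lies in a fixed, sufficiently small neighborhood of $M[\eta]$. No other coefficient need be small. We establish two results.

**Result 1.** *A convergent theory is nonbirefringent if and only if $M=M[h]$ for a convergent hermitian $h$ with $h(0)$ close to $\eta$. If the theory is CPT even, $h$ can be taken real and even.*

**Result 2.** *A convergent CPT-even theory is nonbirefringent if and only if it has a duality symmetry. Without CPT invariance, duality does not exclude birefringence.*

### A. Reduction to vacuum operators

We first find $V_d/T_d$ for $M_4=M[\eta]$ and $d\ge5$. Up to total derivatives, $T_d$ then consists of the densities $Z_\mu\,\partial_\nu F^{\nu\mu}$ with $Z_\mu$ linear in $F$ and its derivatives.

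Every operator with $d\ge4$ can be written as a bilinear in $F$. For even $d$ this is the form given in Ref. [2]. For odd $d\ge5$ the density has the form $A_\lambda\hat k_\kappa{}^\alpha\partial_\alpha\tilde F^{\kappa\lambda}$, where $\hat k$ is a differential operator. Integration by parts and the Bianchi identity turn it into $-F_{\alpha\lambda}\hat k_\kappa{}^\alpha\tilde F^{\kappa\lambda}$.

Split $F$ into its symmetric spinors $\phi_{AB}$ and $\bar\phi_{A'B'}$. The expression $\partial^A{}_{B'}\phi_{AB}$ is proportional to $\partial^\nu F_{\nu\mu}$ [12], and any derivative can be moved onto either factor of the bilinear. Modulo $T_d$, an unprimed index of any derivative can therefore be exchanged with an index of any factor $\phi$. The same holds for primed indices and $\bar\phi$.

For $m\ge1$ these exchanges generate all permutations of the indices concerned. In a $\phi\phi$ term, symmetry in the primed indices then follows because derivatives commute. Every operator thus reduces to

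$$
r\cdot\bar\phi\,\partial^m\phi+\big(w\cdot\phi\,\partial^m\phi+\text{c.c.}\big). \tag{10}
$$

Here $r$ and $w$ are totally symmetric spinors with $(m+2,m+2)$ and $(m+4,m)$ unprimed and primed indices. Reality makes $(-i)^mr$ hermitian. For odd $m$ the $w$ term is a total derivative, and we set $w=0$.

Now evaluate Eq. (10) on a Maxwell wave with null momentum $q=\lambda\bar\lambda$ and helicity amplitudes $\alpha,\beta$. For this wave $\phi=\lambda\lambda(\alpha e^{-iqx}+\beta^*e^{iqx})$. The average is

$$
(-i)^m r(\lambda,\bar\lambda)\big(|\alpha|^2+(-1)^m|\beta|^2\big)
+\big(2i^m w(\lambda,\bar\lambda)\,\alpha\beta^*+\text{c.c.}\big). \tag{11}
$$

Up to normalization, this is the hermitian form of the operator restricted to $q^\perp$. It vanishes for operators in $T_d$. It also determines $r$ and $w$, because a symmetric spinor is fixed by its polynomial.

The operators (10) therefore form a complement to $T_d$. They number $(d-1)^2$ for odd $d$ and $3(d-1)^2-8$ for even $d$, and they correspond to the vacuum coefficients of Ref. [2]. By Eq. (5), they suffice to all orders.

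Call $\Delta\in V_d$ *nonsplitting* if its restriction to $q^\perp$ is a multiple of $\eta$ for every forward null $q$. By Eq. (11), this means that $w=0$, and also that $r=0$ if $d$ is odd. For even $d$, the $r$ term is the first variation of $M[g]$ at $g=\eta$ under

$$
\delta g^{\mu\nu}=c^{\mu\nu\alpha_1\dots\alpha_m}p_{\alpha_1}\cdots p_{\alpha_m}, \tag{12}
$$

with $c$ real, totally symmetric, and traceless. Hence a nonsplitting operator is an element of $T_d$, plus a variation (12) if $d$ is even.

For $d=4$, the $w$ term is the Weyl part of $k_F$. Equation (11) shows that it is nonsplitting only when it vanishes.

### B. Birefringence

The following limit converts exact degeneracy into the nonsplitting condition. Let $g_k\to\eta$ be constant real symmetric matrices, and let $q_k\to q\neq0$ be real. Let $\Delta_k\to\Delta$ and $0<\epsilon_k\to0$, and suppose

$$
\operatorname{rank}\big(M[g_k](q_k)+\epsilon_k\Delta_k\big)\le1. \tag{13}
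$$

Then $q$ is null and $\Delta$ is a multiple of $\eta$ on $q^\perp$.

To see this, note that $M[\eta](q)$ has rank at most one, so $q^2=0$ and its kernel is $q^\perp$. Along a subsequence, three-dimensional subspaces of the kernels in Eq. (13) converge to $q^\perp$. Given $a,b\in q^\perp$, choose kernel vectors $a_k\to a$, and vectors $b_k\to b$ with $q_k^Tg_kb_k=0$. Then

$$
(q_k^Tg_kq_k)\,b_k^\dagger g_ka_k+\epsilon_k\,b_k^\dagger\Delta_ka_k=0. \tag{14}
$$

Taking $a=b$ with $a^\dagger\eta a\neq0$ shows that $q_k^Tg_kq_k/\epsilon_k$ converges. Its limit is independent of $a$ and $b$, so Eq. (14) gives the claim.

Now let $M$ be nonbirefringent. We treat the dimensions in turn.

*Dimension three.* Let $\mathbf p\to0$ along a fixed direction. A limit of $M/|\mathbf p|$ gives $\operatorname{rank}M_3(q)\le1$ for some $q$ with that spatial direction. But $M_3^{\mu\nu}\propto\epsilon^{\mu\nu\alpha\beta}(k_{AF})_\alpha q_\beta$ has rank two unless $k_{AF}$ is a multiple of $q$. The direction is arbitrary, so $M_3=0$.

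*Dimension four.* Limits of $M/|\mathbf p|^2$ now show that $M_4$ is itself nonbirefringent. By the Weyl decomposition and the inverse function theorem, every background near Maxwell theory is $M[g]+C$, with $g$ near $\eta$ and $C$ a small Weyl term.

Suppose nonbirefringent backgrounds with $C_k\neq0$ accumulated at $M[\eta]$. Along a subsequence, $C_k/\|C_k\|$ converges to a nonzero Weyl term. Equation (13), applied in each direction with $\epsilon_k=\|C_k\|$, makes this term nonsplitting, which is impossible. Thus $M_4=M[g]$, in agreement with Ref. [5].

A linear change of coordinates now sets $M_4=M[\eta]$. Every forward null $q$ is then a limit of $p_k/t_k$, where $t_k\to0$ and $\operatorname{rank}M(p_k)\le1$. Polynomial redefinitions preserve this property.

*Higher dimensions.* Suppose that after polynomial redefinitions

$$
M=M[g]+\Delta+O(p^{d-1}),\qquad \Delta\in V_d, \tag{15}
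$$

where $g=\eta+O(p^2)$ is a real even polynomial. This holds for $d=5$ with $g=\eta$.

The matrix $M(p_k)/t_k^2$ has the form (13), with $g_k=g(p_k)$ and $\epsilon_k=t_k^m$. Hence $\Delta$ is nonsplitting. Its part in $T_d$ is removed by a redefinition, and the rest is absorbed by adding a term (12) to $g$. This gives Eq. (15) at dimension $d+1$.

By induction the theory is equivalent to some $M[g]$. Equation (9) then shows that the original $M$ equals $M[h]$ for a formal hermitian $h$. If $M$ is CPT even, only even $m$ occurs, so $h$ is real and even. In either case Appendix A.3 provides a convergent $h$ of the same kind.

Conversely, let $M=M[h]$. The function $p^Thp$ is real, and for small $\mathbf p$ it changes sign across the window (7). At its zero, Eq. (8) has rank at most one. This proves Result 1.

The induction also gives a normal form, in which $g-\eta$ is a sum of terms (12). This form is unique. Indeed, $D=(p^Tgp)^2\det g$, so equivalent forms have functions $p^Tgp$ that differ by an invertible factor. Their lowest-degree difference is then a harmonic polynomial divisible by $p_\mu p^\mu$, and so it vanishes. Nonbirefringent theories therefore have exactly $(d-1)^2$ parameters at each even $d\ge6$ and none at odd $d$.

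Result 1 confirms the conjecture of Ref. [2] with two amendments. First, the metric must be allowed an imaginary part. For example,

$$
\mathcal L=\tfrac12(\mathbf E+\ell\,\nabla\times\mathbf E)^2-\tfrac12(\mathbf B+\ell\,\nabla\times\mathbf B)^2 \tag{16}
$$

contains a CPT-odd term. Yet it arises from Maxwell theory by $\mathbf A\to\mathbf A+\ell\,\mathbf B$.

Second, the statement holds for the action and not for a preassigned constitutive tensor, which the Bianchi identity makes ambiguous. Every element of $T_d$ is the leading correction in a nonbirefringent theory $M[(1+Y)^\dagger\eta(1+Y)]$. At $d=6$ the possible leading corrections thus span $59+25=84$ dimensions. Only 35 of these have vanishing Weyl part in the convention of Ref. [2].

### C. Duality

By a *duality symmetry* we mean a convergent $6\times6$ matrix $J(p)$ with

$$J(-p)=J(p)^*,\qquad J^2=-1,$$

which at each small real $p$ maps field strengths of solutions to field strengths of solutions. For a nonbirefringent CPT-even theory, the Hodge operator of the real metric $h(p)$ is such a matrix.

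For the converse, consider the spatial block of $M/|\mathbf p|^2$ at small $\mathbf p$. As in Maxwell theory, its signature differs at the two ends of the window (7). A physical mode therefore exists at some frequency inside the window.

If the theory is birefringent, a sequence of such momenta tends to zero with exactly one polarization at each. Since a CPT-even $M$ is real, the field strength of that polarization can be taken to be a real unit vector. It must be an eigenvector of $J(p)$. In the limit, the real matrix $J(0)$ has a real eigenvector, contradicting $J(0)^2=-1$.

CPT invariance is needed here, as the link between duality and helicity conservation in media [17] suggests. Take

$$\mathcal L=\tfrac12(\mathbf E^2-\mathbf B^2)+\xi\,\mathbf E\cdot\nabla\times\mathbf E .$$

Both fields are divergence free and obey

$$
\nabla\times\begin{pmatrix}\mathbf E\\\mathbf B\end{pmatrix}
=\partial_tK\begin{pmatrix}\mathbf E\\\mathbf B\end{pmatrix},\qquad
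K=\begin{pmatrix}0&-1\\1&-2\xi\partial_t\end{pmatrix}. \tag{17}
$$

The operator $J=(K+\xi\partial_t)(1-\xi^2\partial_t^2)^{-1/2}$ commutes with these equations and squares to $-1$. The two helicities nevertheless obey different relations, $\omega^2(1\pm2\xi|\mathbf p|)=\mathbf p^2$. This proves Result 2.

## IV. Birefringent backgrounds

In this section $M_3=0$ and $M_4$ is held fixed. An *optic axis* is a point of complex projective momentum space at which $\operatorname{rank}M_4\le1$.

We call $M_4$ *regular* if $D_4\not\equiv0$ and there are finitely many optic axes. There are then 16, counted with multiplicity, and we call $M_4$ *generic* if they are distinct. The nongeneric backgrounds form a proper algebraic subset, so generic ones occur arbitrarily close to Maxwell theory. These facts are derived in the Appendix. We establish two further results.

**Result 3.** *For a regular background, every theory is equivalent to exactly one theory of the form (5), and*

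$$
\dim W_d=\begin{cases}2d^2-14,&d\ge6\text{ even},\\ 16,&d\ge5\text{ odd}.\end{cases} \tag{18}
$$

**Result 4.** *For a generic background, two theories are equivalent if and only if they have the same dispersion relation and the same gyration (defined in Sec. IV C) on each optic axis. The dispersion relation fixes each gyration up to sign.*

### A. Independent operators

For a regular background and $d\ge5$, Appendix A.1 derives the count (18) and the following properties. Here $\delta D$ is evaluated at $M_4$.

**(a)** For even $d$, an operator $\Delta$ lies in $T_d$ if and only if $D_4$ divides $\delta D(\Delta)$.

**(b)** For odd $d$ and a generic background, $\Delta$ lies in $T_d$ if and only if it vanishes on the two-dimensional polarization space of every optic axis.

**(c)** If $Y^\dagger M_4+M_4Y=0$, then

$$
Y=f+BM_4+pv^T,\qquad f^*=-f,\qquad B^\dagger=-B. \tag{19}
$$

The scalar $f$, matrix $B$, and vector $v$ are homogeneous polynomials, and each term obeys the reality condition in Eq. (3).

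Property (b) explains the number 16. An antisymmetric form on a plane has one component, so a CPT-odd operator is characterized by its optical activity along the axes.

### B. Uniqueness of the normal form

A first-order count need not survive at higher orders, because a symmetry of $M_4$ could move one form (5) into another. We show that this cannot happen.

Let $M$ and $M'=U^\dagger MU$ both have the form (5), and let $Y$ be the lowest term of $U-1$, of degree $m$. The difference $M'_d-M_d$ lies in both $W_d$ and $T_d$, so it vanishes. Thus $Y$ has the form (19). Define

$$
X=f+BM+pv^T, \tag{20}
$$

with the full $M$ in place of $M_4$. Then $Xp=Yp=0$ and

$$
X^\dagger M+MX=(f^*+f)M+M(B^\dagger+B)M=0. \tag{21}
$$

It follows that $e^{-X}$ is a redefinition leaving $M$ exactly invariant.

We can therefore replace $U$ by $e^{-X}U=1+O(p^{m+1})$ without changing $M'$. Repeating this step shows that $M'$ and $M$ agree in every degree. This proves Result 3.

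A $d=3$ term can be included perturbatively. Let $M-M_4$ and $U-1$ be formal series in a small parameter, without constant terms and with polynomial coefficients. The same two inductions, now on the power of that parameter, give a unique normal form with $W_3=V_3$, $W_4=V_4$, and the spaces (18).

### C. Complete invariants

Let the background be generic, and fix an axis $x_0$. Write $p=tx$, where one component of $x$ is fixed to 1 and $x$ is near $x_0$. Delete the corresponding row and column of $M/t^2$. This gives a $3\times3$ matrix $P(x,t)$ with $\det P=D/t^4$.

Make a constant change of basis, depending only on $M_4$, so that $P(x_0,0)=\operatorname{diag}(0,0,1)$. Eliminating the third component leaves the matrix $H_{ij}=P_{ij}-P_{i3}P_{3j}/P_{33}$, which we write as

$$
H=\begin{pmatrix}s_1&s_3+G\\ s_3-G&s_2\end{pmatrix},\qquad
\det H=Q(s)+G^2, \tag{22}
$$

with $Q=s_1s_2-s_3^2$.

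Since $M_4$ is symmetric, $G=O(t)$. At $t=0$ the $s_i$ generate the same ideal as the $2\times2$ minors of $P$. The axis has multiplicity one, so the $s_i$ are local coordinates in place of $x$. Hence $\det H$ has a unique critical point $x(t)$ near $x_0$, and it is nondegenerate. Set

$$
\gamma(t)=G(x(t),t). \tag{23}
$$

The *gyration* on the axis is the leading term of $\gamma$, or zero if $\gamma\equiv0$.

At the critical point, $s=\gamma\sigma$, where $\sigma=-2(Q'')^{-1}\nabla_sG=O(t)$. The critical value of $\det H$ is therefore

$$
z(t)=\kappa(t)\,\gamma(t)^2,\qquad \kappa=1+Q(\sigma)=1+O(t). \tag{24}
$$

Now compare two theories with $D'=uD$ that agree below dimension $d\ge5$, and put $\Delta=M'_d-M_d$. The quantities $H$, $x(t)$, and $\kappa$ are built from $P$ by algebraic operations, $x$ derivatives, and the implicit function theorem. They therefore agree modulo $t^m$.

Also, $D'-D=O(p^{m+4})$ gives $u=1+O(p^m)$. Hence

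$$\det H'=\rho\det H,\qquad \rho=1+O(t^m).$$

In Morse coordinates $y$ we have $\det H=z+y\cdot y$. The critical point of $\rho\det H$ obeys $2\rho\,y=-(\det H)\nabla_y\rho$, so $y=O(t^m)\det H$ there. It follows that $z'=z\,(1+O(t^m))$, and Eq. (24) gives

$$
\gamma'=\pm\gamma\,\big(1+O(t^m)\big). \tag{25}
$$

The case $m=1$ shows that the dispersion relation fixes each gyration up to sign.

The sign is invariant under redefinitions. Along the path $1+\theta(U-1)$, $0\le\theta\le1$, the dispersion relation is unchanged. The leading coefficient of $\gamma$ is continuous in $\theta$ and fixed up to sign, so it is constant.

Conversely, suppose all the gyrations agree. We show that $\Delta\in T_d$.

For even $d$, the terms of degree $d$ in $D'=uD$ show that $D_4$ divides $\delta D(\Delta)$. Property (a) then applies.

For odd $d$, Eq. (25) holds with the upper sign, so $\gamma'-\gamma=O(t^{m+1})$. On the other hand, $G=O(t)$ and $x'(t)-x(t)=O(t^m)$. Equation (23) therefore gives

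$$
\gamma'-\gamma=t^m\Delta_{12}(x_0)+O(t^{m+1}). \tag{26}
$$

Thus $\Delta$ vanishes on every polarization space, and property (b) applies.

In both cases a redefinition of $M'$ removes $\Delta$ and preserves the hypotheses. Induction on $d$ proves Result 4.

At most $2^{16}$ inequivalent theories therefore share a generic background and a dispersion relation. The signs cannot be omitted altogether, since the CPT image $M^T$ has the same $D$ and opposite gyrations. In a CPT-even theory $G=0$, so the background and the dispersion relation alone determine the theory.

## V. Arbitrary backgrounds

A weaker form of Result 4 needs no assumption on $M_3$ or $M_4$. Call $M$ *fully split* if its $2\times2$ minors generate an ideal containing all monomials of sufficiently high degree. For a convergent theory, this says that no small complex $p\ne0$ carries two polarizations.

**Result 5.** *For each fully split $M$ there is a dimension $d_0$ with the following property. Every theory that agrees with $M$ up to dimension $d_0$ and has the same dispersion relation is equivalent to $M$.*

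The hypothesis is generic. Take any polynomial theory and add general operators of two consecutive dimensions. At each complex $p\neq0$, the complexified operators span all bilinear forms on $\mathbb C^4/p$. Forms of rank at most one have codimension four. For generic coefficients they therefore occur at only finitely many $p$. This covers, for example, Maxwell theory with generic $d=5$ and $d=6$ terms.

To derive the result, let $R=\mathbb C[[p]]$, with maximal ideal $\mathfrak m$. Let $\mathcal V$ be the module of matrices annihilating $p$ on both sides, and let $\mathcal Y$ be the module of matrices with $Yp=0$. Define

$$
\mathcal Y\oplus\mathcal Y\xrightarrow{\ \alpha\ }\mathcal V\xrightarrow{\ \beta\ }R/(D), \tag{27}
$$

by $\alpha(Y_1,Y_2)=Y_1^TM+MY_2$ and $\beta=\delta D$, evaluated at $M$. Then $\beta\alpha=0$.

Localize at any prime other than $\mathfrak m$. Some $p_\mu$ and some $2\times2$ minor become invertible. On the quotient by $p$, row and column operations then bring $M$ to $\operatorname{diag}(1,1,D)$. In these bases, both $\operatorname{im}\alpha$ and $\ker\beta$ consist of the matrices with $\Delta_{33}\in(D)$. Hence $\ker\beta/\operatorname{im}\alpha$ is annihilated by a power of $\mathfrak m$.

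Suppose $\Delta=M'-M=O(p^n)$ and $D'=uD$. The terms of $D'$ that are nonlinear in $\Delta$ are $O(p^{2n-1})$, so $\beta(\Delta)=O(p^{2n-1})$.

We now apply the Artin–Rees lemma twice, with a constant $c$ depending only on $M$. Applied to $\operatorname{im}\beta$, it gives $\Delta_1=O(p^{2n-c})$ with $\beta(\Delta-\Delta_1)=0$. Applied to $\ker\beta$, and combined with the annihilation just shown, it gives for $n>c$

$$
\Delta=Y_1^TM+MY_2+O(p^{2n-c}),\qquad Y_i=O(p^{n-c}). \tag{28}
$$

Average this equation with its adjoint, and then with its image under $Y(p)\to Y(-p)^*$. The result has the same form, with $Y_2=Y_1^*=Y$ and $1+Y$ a redefinition. Hence

$$M'=(1+Y)^\dagger M(1+Y)+O(p^{2n-2c}).$$

For $n>2c$, undoing this redefinition strictly increases the order of agreement. Iteration proves Result 5.

## VI. Summary and discussion

This work extends the first-order analysis of Ref. [2] to all orders. Near Maxwell theory, exact nonbirefringence is equivalent to a hermitian effective metric. On a regular background the operators reduce to a unique normal form, so the count (18) cannot be lowered. Table I compares the counts.

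**Table I.** Numbers of coefficients. The second and third columns are those of Ref. [2]. The last two count the parameters of unique all-order normal forms.

| $d$ | all operators | vacuum operators | regular background | nonbirefringent |
|---|---|---|---|---|
| 5 | 36 | 16 | 16 | 0 |
| 6 | 126 | 67 | 58 | 25 |
| 7 | 120 | 36 | 16 | 0 |
| 8 | 360 | 139 | 114 | 49 |
| 9 | 280 | 64 | 16 | 0 |
| odd | $\frac12(d+1)(d-1)(d-2)$ | $(d-1)^2$ | $16$ | $0$ |
| even | $(d+1)d(d-3)$ | $3(d-1)^2-8$ | $2d^2-14$ | $(d-1)^2$ |

Three limits of scope should be noted.

First, the equivalence concerns the free photon. With charges present, a redefinition adds gauge-invariant couplings of the current to $F$ and its derivatives, of the kind listed in Ref. [4]. The removed coefficients can thus still affect cavity experiments, but only in combination with those matter couplings.

Second, the redefinitions of Sec. IV can become singular as the background approaches a metric one. The reduced count is useful at momenta where the higher operators are small compared with the $d=4$ birefringence. This is natural in a transparent biaxial crystal, while in the vacuum it depends on the unknown hierarchy of the coefficients.

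Third, the normal forms are derivative expansions, and we do not claim that they converge. For birefringent theories on nonregular backgrounds we have not found a unique normal form. Result 5 applies to the generic such theory, but without an explicit value of $d_0$.

## Appendix: Mathematical results

### A.1. Counting

On $\mathbb{CP}^3$, let $\mathcal E=\mathcal O^4/\mathcal O(-1)$ be the rank-three bundle of potentials modulo gauge. If $\Omega$ is the cotangent bundle, then $\mathcal E^\vee=\Omega(1)$ and $\Lambda^2\mathcal E=\Omega(2)$.

For even $d$, the space $V_d$ consists of the real sections of $S^2\mathcal E^\vee(m+2)$. For odd $d$, it consists of $i$ times the real sections of $\Lambda^2\mathcal E^\vee(m+2)$. All maps below are defined over the reals.

We use the standard cohomology of projective space [18]:

- $H^1(\mathcal O(k))=H^2(\mathcal O(k))=0$ for all $k$, and $H^1(\Omega(k))=0$ for $k\neq0$.
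- $h^0(\mathcal O(k))=\tau_k\equiv(k+1)(k+2)(k+3)/6$ for $k\ge-3$.
- $h^0(\Omega(k))=\nu_k\equiv(k+2)(k+1)(k-1)/2$ for $k\ge1$.

The defining sequence of $\mathcal E$ and its symmetric square give

$$H^1(\mathcal E(k))=H^1(S^2\mathcal E(k))=0,\qquad h^0(S^2\mathcal E(k))=10\tau_k-4\tau_{k-1}\quad(k\ge-2).$$

Sections of $S^2\mathcal E(k)$ and $\Lambda^2\mathcal E(k)$ lift to symmetric and antisymmetric $4\times4$ polynomial matrices, because $H^1(\mathcal O(k-1))$ and $H^1(\mathcal E(k-1))$ vanish.

For $m\ge1$, consider the sequence

$$
0\to\Omega(m)\to\Omega(m+1)^4\to\operatorname{End}\mathcal E(m)\to0 .
$$

It shows that every section of $\operatorname{End}\mathcal E(m)$ lifts to a polynomial matrix $Y$ with $Yp=0$. These sections form a space of dimension $4\nu_{m+1}-\nu_m$.

The main input is the following theorem [13], in the form given in Ref. [14]. Let $S$ be a symmetric matrix of holomorphic functions whose submaximal minors vanish in codimension three. Then the maps

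$$B\mapsto BS,\qquad Y\mapsto SY+Y^TS,\qquad \Delta\mapsto\operatorname{tr}(\Delta\operatorname{adj}S),$$

on antisymmetric, traceless, and symmetric matrices respectively, form a free resolution of the quotient by those minors. Where a minor is nonzero, exactness is elementary.

Let $\Sigma$ be the scheme of optic axes of a regular background, and let $\operatorname{End}_0$ denote traceless endomorphisms. Taking $S=M_4$ gives the exact sequence

$$
0\to\Lambda^2\mathcal E(m-2)\to\operatorname{End}_0\mathcal E(m)\to S^2\mathcal E^\vee(m+2)\xrightarrow{\delta D}\mathcal O(d)\to\mathcal O_\Sigma\to0. \tag{A1}
$$

Since $\Sigma$ has codimension three, $\mathcal Ext^i(\mathcal O_\Sigma,\mathcal O)=0$ for $i<3$. The dual complex is therefore exact as well. After a twist it reads

$$
0\to\mathcal O(m-4)\to S^2\mathcal E(m-2)\to(\operatorname{End}\mathcal E/\mathcal O)(m)\to\Lambda^2\mathcal E^\vee(m+2)\to\mathcal W\to0. \tag{A2}
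$$

Its middle maps are $B\mapsto BM_4$ and $Y\mapsto M_4Y-Y^TM_4$. At each point, $\mathcal W$ has the same length as $\mathcal O_\Sigma$.

*Even $d$.* The first bundle in Eq. (A1) is $\Omega(m)$, which has no $H^1$. Every section with $\delta D=0$ therefore comes from a global traceless $Y$. Scalar $Y$ give the operators $fM_4$, for which $\delta D=3fD_4$. This proves (a).

Since $D_4\not\equiv0$, a $Y$ that maps to zero is traceless. It therefore equals $BM_4$ on $\mathcal E$, with $B$ real and antisymmetric. Thus

$$
\dim W_d=(d+1)d(d-3)-(4\nu_{m+1}-\nu_m)+\nu_m=2d^2-14. \tag{A3}
$$

For large $d$, Eq. (A1) is exact on sections. The length of $\Sigma$ is therefore

$$\tau_d-\tau_{d-4}-(2d^2-14)=16,$$

which recovers the classical number [9].

*Odd $d$.* Here $Y$ is imaginary, so Eq. (4) is $i$ times the third map in Eq. (A2). The kernel of this map is $S^2\mathcal E(m-2)/\mathcal O(m-4)$. It has no $H^1$, and its sections lift to $S^2\mathcal E(m-2)$.

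Consequently $T_d$ is the kernel of the map from $V_d$ to $H^0(\mathcal W)$. Also, a $Y$ that maps to zero equals $f+BM_4$ on $\mathcal E$, with $f$ imaginary and $B$ imaginary and symmetric. Thus

$$
\begin{aligned}
\dim W_d={}&\tfrac12(d+1)(d-1)(d-2)-(4\nu_{m+1}-\nu_m)\\
&+\tau_m+10\tau_{m-2}-4\tau_{m-3}-\tau_{m-4}=16 .
\end{aligned} \tag{A4}
$$

For a generic background, $\mathcal W$ is one dimensional at each axis. Restriction to the polarization space is a nonzero functional that annihilates $M_4Y-Y^TM_4$, so it represents the map to $\mathcal W$. This proves (b).

Finally, two polynomial matrices that induce the same endomorphism of $\mathcal E$ differ by $pv^T$. This proves (c) for both parities.

### A.2. Generic backgrounds

Consider the pairs $(M_4,x)$ for which $x\in\Sigma$ and $\Sigma$ has a nonzero tangent space at $x$. They form a closed algebraic set, and so does their projection along $\mathbb{CP}^3$. The condition $D_4\equiv0$ is also algebraic. It therefore suffices to exhibit one generic background.

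Take $\mathcal L=\frac12(\sum_ie_iE_i^2-\mathbf B^2)$ with distinct positive $e_i$. At $\omega=1$ the spatial block is, up to sign,

$$\operatorname{diag}(e_i-\mathbf p^2)+\mathbf p\mathbf p^T .$$

Rank at most one requires $\mathbf p^2=e_i$ for some $i$. The determinant is then $p_i^2(e_j-e_i)(e_k-e_i)$, so $p_i=0$. The remaining minor vanishes when

$$
p_j^2=e_k\,\frac{e_j-e_i}{e_j-e_k},\qquad p_k^2=e_j\,\frac{e_k-e_i}{e_k-e_j}.
$$

This gives 12 axes. At $\omega=0$ the conditions are $\mathbf p^2=\sum_ie_ip_i^2=0$, which give four more. All 16 are distinct.

### A.3. Convergence

Artin's theorem [16] concerns a finite system of real-analytic equations with a formal power-series solution. It states that there is a convergent solution agreeing with the formal one to any prescribed order.

We apply it to $M=M[h]$, with $h$ unknown, and to $M'=U^\dagger MU$, $Up=p$, with $U$ unknown. Only the conditions involving $p\to-p$ need attention.

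Set $y_{\mu\nu}=p_\mu p_\nu$, and write each matrix as $a(y)+ip_\mu b^\mu(y)$ with $a$ and $b^\mu$ real. Convergent matrices have convergent representations of this kind. For $h$, take $a$ symmetric and $b^\mu$ antisymmetric, with $b^\mu=0$ in the CPT-even case.

Split each equation into even and odd parts, and multiply the odd part by $p_0$. This gives analytic equations in $y$ that must hold modulo the finitely many quadratic relations among the $y_{\mu\nu}$. Adding an unknown multiplier for each relation produces a system to which Artin's theorem applies.
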